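\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Derivative period polynomials of Eisenstein series]
{Coefficient Positivity and Derivative Period Polynomials of Eisenstein Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Diamantis and Rolen conjectured a Riemann hypothesis for the period polynomial formed from the $m$th derivative of the completed $L$-function of a level-one Hecke eigenform, and a second one for its odd part. We prove both assertions for the Eisenstein series $E_k$, for all but finitely many pairs $(k,m)$. Once the weight exceeds an absolute constant, all derivative orders are covered simultaneously, and the zeros are simple and equidistributed.

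The main step is an exact theorem on Meixner--Pollaczek polynomials. At suitable roots of unity, their even and odd parts have only real and purely imaginary zeros, and the real zeros are sparse. This fixes the sign of every Taylor coefficient of two associated meromorphic functions.
\end{abstract}
\maketitle

\section{Introduction}

The period polynomials attached to the derivatives of a completed $L$-function are the Taylor coefficients of one finite difference of that function. To locate their zeros in every order, we determine the signs of all these coefficients at a set of roots of unity. For Eisenstein series, most of the finite difference has a limit as the weight grows. The part that has no limit is a hypergeometric polynomial divided by a sine, and we control its coefficients by finding the zeros of its even and odd parts.

We begin with that polynomial. For even $d\ge2$, put
\begin{equation}\label{eq:P}
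 P(\sigma,\xi)=P_d(\sigma,\xi)=\sum_{j=0}^d
 \frac{(1-\sigma)_j\,(1+\sigma)_{d-j}}{j!\,(d-j)!}\,\xi^j,
\end{equation}
where $(x)_j$ is the rising factorial.

\begin{theorem}[Zeros on two axes]\label{thm:model}
Let $\theta=r\pi/d$ with $r\in\{1,\dots,d-1\}$, and write
$P(\sigma,e^{-i\theta})=A(\sigma)+iB(\sigma)$ with $A,B\in\R[\sigma]$.
The zeros of $A$ and of $B$ are simple, and each is real or purely imaginary. The functions
\[
 \frac{\sigma A(\sigma)}{\sin(\pi\sigma/2)},
 \qquad
 -\frac{\sigma B(\sigma)}{\cos(\pi\sigma/2)}
\]
have nonnegative Taylor coefficients at $\sigma=0$.
\end{theorem}

Positivity is read off one pair of zeros at a time. An imaginary pair contributes a factor $1+\sigma^2/y^2$. A real pair $\pm x$ is matched with a pair of poles $\pm b$ such that $b\le x$, and the quotient $(1-\sigma^2/x^2)/(1-\sigma^2/b^2)$ has nonnegative coefficients.

For the arithmetic statement, let $k\ge4$ be even. The Eisenstein series $E_k$ on $\mathrm{SL}_2(\mathbb Z)$, normalized as a Hecke eigenform, has completed $L$-function
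\[
 \Lambda_k(s)=(2\pi)^{-s}\Gamma(s)\zeta(s)\zeta(s-k+1).
\]
For $m\ge0$ define
\[
 Q_{k,m}(z)=\sum_{j=0}^{k-2}\binom{k-2}{j}i^{1-j}\Lambda_k^{(m)}(j+1)z^{k-2-j},
\]
and let $Q^-_{k,m}$ be its odd part. Diamantis and Rolen \cite[Conjecture~1.1]{DR} conjectured that, for every level-one Hecke eigenform and every $m$, the polynomial defined in this way has all its zeros on the unit circle $\T$. They conjectured the same for the odd part, apart from $0$ and a real quadruple $\pm a,\pm1/a$.

\begin{theorem}[Eisenstein derivative period polynomials]\label{thm:main}
There are absolute constants $k_0$ and $m_0$ such that the following hold whenever $k\ge k_0$ or $m\ge m_0$.
\begin{enumerate}
\item $Q_{k,m}$ has $k-2$ simple zeros, all on $\T$.
\item If $k\ge6$, the zeros of $Q^-_{k,m}$ are a simple zero at $0$ and $k-4$ simple zeros on $\T$.
\end{enumerate}
For $k\ge k_0$, an arc of length $\ell$ contains $(k-2)\ell/2\pi+O(1)$ zeros of either polynomial, with an absolute implied constant.
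\end{theorem}

For $k=4$ the odd part is a scalar multiple of $z$. Thus the Eisenstein case of the conjecture holds outside a finite set of pairs $(k,m)$, and no real quadruple occurs there. We do not prove that this finite set is empty, and we do not compute $k_0$ or $m_0$.

For $m=0$, circle theorems for Zagier's extended period function of $E_k$, which has two additional terms, are due to Murty, Smyth, and Wang \cite{MSW} and to Lal\'in and Smyth \cite{LS}. Berndt and Straub \cite{BS} asked about $Q_{k,0}$ and its odd part, and Diamantis and Rolen answered the second question; see \cite{DRsurvey}. Pathak \cite{Pathak} recently showed that the circle property can fail for Eisenstein newforms of higher level, already when $m=0$.

The closest earlier results are in \cite[Section~4]{DR}. They concern only the odd part and assume $4\mid k$. For $m=1$ they prove the conjectured statement. For higher $m$ they treat a modified polynomial, in which $\Lambda_k(s)$ is divided by $\cos(\pi s/2)$ before differentiation, so that the Enestr\"om--Kakeya theorem applies. We know of no earlier circle theorem for $Q_{k,m}$ with $m\ge1$, or for $Q^-_{k,m}$ with $m\ge2$. Theorem~\ref{thm:model} is what allows us to keep the cosine.

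For cusp forms, the case $m=0$ is treated in \cite{CFI,ER,JMOS}, and Im and Kim \cite{IK} obtained the full-polynomial statement for $m=1$ with finitely many exceptions. Jin \cite[Theorem~1.3]{Jin} proved it for every cuspidal newform of weight at least $4$ and every $m$. Together with Theorem~\ref{thm:main}, this leaves only finitely many cases of the full-polynomial conjecture. Jin's theorem on derivatives needs an entire function whose zeros lie within $\frac12\sqrt{k-2}$ of the central line. It does not apply to $\Lambda_k$, which has poles and whose nonreal zeros are at distance about $k/2$ from that line.

Several of our tools are borrowed. Derivative samples are viewed as derivatives of a single finite difference in \cite{Jin}. The splitting of a self-inversive polynomial into two reflected halves appears in \cite{LS,ER}. The sign test at points where the outer coefficients cancel, completed by a test at $z=-1$, is used in \cite{Pathak}. We also use Sonin's monotonicity argument \cite[Section~7.31]{Szego} and a coefficient estimate of Sathe--Selberg type \cite{Selberg}. The new steps are Theorem~\ref{thm:model}, its companion Proposition~\ref{prop:singular}, and the resulting positivity at the test points, uniformly in $m$.

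Section~\ref{sec:model} proves Theorem~\ref{thm:model} and its companion. Section~\ref{sec:limit} finds the large-weight limit of the generating function and proves that it is positive in the required sense. Section~\ref{sec:zeros} combines the two to prove Theorem~\ref{thm:main}. Throughout,
\[
 d=k-2,\qquad n=d+1,
\]
and $[\sigma^m]$ denotes the $m$th Taylor coefficient at $\sigma=0$.

\section{The Meixner--Pollaczek model}\label{sec:model}

We find imaginary zeros of $A$ and $B$ from a differential equation in the angle, and real zeros from the argument of $P$. The two counts add up to the degree.

The binomial series gives
\begin{equation}\label{eq:gf}
 P(\sigma,\xi)=[x^d]\,(1-x\xi)^{\sigma-1}(1-x)^{-\sigma-1}.
\end{equation}
From this and \eqref{eq:P},
\begin{equation}\label{eq:sym}
 P(\sigma,1)=P(1,\xi)=n,\qquad P(-\sigma,\xi)=\xi^dP(\sigma,1/\xi).
\end{equation}
Set
\[
 M(\eta,t)=e^{-idt/2}P(i\eta,e^{it}).
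\]
For $0<t<2\pi$, formula \eqref{eq:gf} identifies $M$ with the Meixner--Pollaczek polynomial $P^{(1)}_d(\eta;t/2)$ of \cite[Section~9.7]{KLS}. This is a real polynomial in $\eta$, orthogonal for a positive weight on $\R$, so its zeros are real. By \eqref{eq:sym}, $M(\eta,2\pi-t)=M(-\eta,t)$.

\subsection{The imaginary axis}

\begin{lemma}[Alternating dominance]\label{lem:dominance}
Let $\theta=r\pi/d$ be as in Theorem~\ref{thm:model}, and let $l=\lceil r/2\rceil$. There are $\eta_1>\dots>\eta_l>0$ such that
\[
 (-1)^{j-1}M(\eta_j,\theta)>|M(-\eta_j,\theta)|\qquad(1\le j\le l).
\]
\end{lemma}

\begin{proof}
Put $f=(1-\xi)P$. Differentiating $((1-x\xi)/(1-x))^\sigma$ in $x$ and using \eqref{eq:gf}, we obtain
\[
 \sigma f=n\sum_{j=0}^n\frac{(-\sigma)_j(\sigma)_{n-j}}{j!\,(n-j)!}\xi^j .
\]
The ratio of consecutive coefficients shows that
$D(D-n-\sigma)f=\xi(D-n)(D-\sigma)f$, where $D=\xi\,\partial_\xi$.
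For $\sigma=i\eta$ and $\xi=e^{it}$, the function $\xi^{-(n+\sigma)/2}f$ equals $-2iY(t)$, where
\[
 Y(t)=e^{\eta t/2}\sin(t/2)\,M(\eta,t).
\]
The equation becomes
\[
 Y''+VY=0,\qquad V(t)=\frac{n^2-\eta^2}{4}-\frac{n\eta}{2}\cot\frac t2
 \qquad(0<t<2\pi),
\]
with $Y(0)=0$ and $Y'(0)=n/2$. If $V\le0$ on $(0,\theta]$, then $Y$ is convex as long as it is positive, so $Y$ and $Y'$ are positive on $(0,\theta]$.

Let $\psi(t,\eta)$ be the continuous argument of the nonvanishing function $Y'+inY/2$, with $\psi(0,\eta)=0$. For $\eta=0$ we have $Y=\sin(nt/2)$, and so
\[
 \psi(\theta,0)=n\theta/2>(l-\tfrac12)\pi .
\]
For $\eta=n$ we have $V<0$ on $(0,\theta]$, so $\psi(\theta,n)<\pi/2$. The intermediate value theorem gives $\eta_1>\dots>\eta_l>0$ with $\psi(\theta,\eta_j)=(j-\frac12)\pi$.

Fix $\eta=\eta_j$. Then $Y'(\theta)=0$ and $(-1)^{j-1}Y(\theta)>0$. Since $V$ is increasing, the vanishing of $Y'(\theta)$ forces $V(\theta)>0$. On $[\theta,2\pi)$, Sonin's function $Y^2+Y'^2/V$ has derivative $-V'Y'^2/V^2\le0$. Hence $|Y(2\pi-\theta)|\le|Y(\theta)|$, that is,
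\[
 e^{(\pi-\theta)\eta_j}|M(-\eta_j,\theta)|\le(-1)^{j-1}M(\eta_j,\theta).
\]
The right side is positive and $\theta<\pi$, so the lemma follows.
\end{proof}

\subsection{The real axis and the factorization}

\begin{lemma}[Sparse real zeros]\label{lem:real}
There are distinct real numbers $x_0,\dots,x_{d-r-1}$, with $x_0=1$ and $x_a\ge a+1$, such that $B(x_a)=0$ for even $a$ and $A(x_a)=0$ for odd $a$.
\end{lemma}

\begin{proof}
For $\sigma>0$, the polynomial $P(\sigma,\cdot)$ has no zero on $\T$, because $M$ has only real zeros and $P(\sigma,1)=n$. It is constant when $\sigma=1$. By the argument principle, its zeros $\xi_\nu$ therefore satisfy $|\xi_\nu|>1$ for every $\sigma>0$. Since $P(\sigma,0)>0$, the sum
\[
 \Phi(\sigma)=\sum_\nu\operatorname{Arg}\bigl(1-e^{-i\theta}/\xi_\nu\bigr)
\]
is a continuous argument of $A(\sigma)+iB(\sigma)$ on $(0,\infty)$. Each summand is less than $\pi/2$.

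For an integer $a\ge0$, formula \eqref{eq:P} shows that $P(a+1,\cdot)$ has degree at most $a$. Thus $\Phi(1)=0$ and $\Phi(a+1)\le a\pi/2$. As $\sigma\to\infty$, we have $d!\,\sigma^{-d}P\to(1-\xi)^d$, and so
\[
 \Phi(\sigma)\longrightarrow d(\pi-\theta)/2=(d-r)\pi/2 .
\]
For $0\le a<d-r$ we can therefore choose $x_a\ge a+1$ with $\Phi(x_a)=a\pi/2$, taking $x_0=1$.
\end{proof}

We shall use the two Euler products
\begin{align*}
 S(\sigma)&=\frac{\pi\sigma/2}{\sin(\pi\sigma/2)}
 =\prod_{a=1,3,5,\dots}\Bigl(1-\frac{\sigma^2}{(a+1)^2}\Bigr)^{-1},\\
 C(\sigma)&=\frac{\pi\sigma/2}{\cos(\pi\sigma/2)}
 =\frac{\pi\sigma}{2}\prod_{a=0,2,4,\dots}\Bigl(1-\frac{\sigma^2}{(a+1)^2}\Bigr)^{-1}.
\end{align*}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
By \eqref{eq:sym}, $A$ has the parity of $r$ and $B$ has the opposite parity. At $\sigma=i\eta$, the even one is a nonzero constant multiple of $M(\eta,\theta)+M(-\eta,\theta)$, and the odd one is a nonzero constant multiple of $M(\eta,\theta)-M(-\eta,\theta)$. By Lemma~\ref{lem:dominance}, both expressions have sign $(-1)^{j-1}$ at $\eta_j$. So neither vanishes identically, and each has at least $l-1$ positive zeros. If $r=2l$, then $M(0,\theta)=(-1)^l$, and the even expression has a further zero in $(0,\eta_l)$.

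With Lemma~\ref{lem:real} and parity, we have found the following numbers of distinct zeros.
\[
\begin{array}{l|ccc|c}
 &\text{real, nonzero}&\text{imaginary, nonzero}&\text{origin}&\text{total}\\ \hline
 A,\ r\text{ even}&d-r&r&0&d\\
 B,\ r\text{ even}&d-r&r-2&1&d-1\\
 A,\ r\text{ odd}&d-r-1&r-1&1&d-1\\
 B,\ r\text{ odd}&d-r+1&r-1&0&d
\end{array}
\]
The even polynomial has degree at most $d$, and the odd one has degree at most $d-1$. Hence these are all the zeros, and they are simple. We may write
\[
 A=c_A\,A_+\prod_{a\text{ odd}}\Bigl(1-\frac{\sigma^2}{x_a^2}\Bigr),
 \qquad
 B=c_B\,B_+\prod_{a\text{ even}}\Bigl(1-\frac{\sigma^2}{x_a^2}\Bigr),
\]
where $A_+$ and $B_+$ are products of factors $\sigma$ and $1+\sigma^2/y^2$ with $y>0$.

Since $A(1)=n$, we have $c_A>0$. By \eqref{eq:P}, $B(2)=\frac12dn\sin\theta>0$. At $\sigma=2$ only the factor with $a=0$ is negative, so $c_B<0$. Pair the factor containing $x_a$ with the factor of $S$ or $C$ that has the same index $a$. Because $x_a\ge a+1$, each such quotient has nonnegative Taylor coefficients. The same is true of every unpaired factor, and hence of $SA$ and $-CB$.
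\end{proof}

\subsection{The singular coefficient}

Put
\begin{equation}\label{eq:g}
 g_j(\sigma)=\frac{\Gamma(j+1-\sigma)\Gamma(d+1-j+\sigma)}{j!\,(d-j)!},
 \qquad
 p(\sigma,\xi)=\sum_{j=0}^dg_j(\sigma)\xi^j=\frac{\pi\sigma}{\sin\pi\sigma}P(\sigma,\xi),
\end{equation}
and define
\[
 T_m(\xi)=[\sigma^m]\,e^{i\pi\sigma/2}p(\sigma,\xi)=[\sigma^m]\,(S+iC)P(\sigma,\xi).
\]
Suppose that $\xi^d=(-1)^m$. Suppose also that $p(\sigma,\xi)=K(\sigma,\xi)+\xi^dK(-\sigma,\bar\xi)$, where $K$ is holomorphic near $\sigma=0$ and $K(\sigma,\bar\xi)=\overline{K(\sigma,\xi)}$ for real $\sigma$. The two terms then make conjugate contributions to $T_m$, so
\begin{equation}\label{eq:halves}
 T_m(\xi)=2\re\,[\sigma^m]\,e^{i\pi\sigma/2}K(\sigma,\xi).
\end{equation}
The choice $K=p/2$ shows that $T_m(\xi)$ is real.

\begin{proposition}\label{prop:singular}
Let $m\ge0$ and $\xi=e^{i\theta}$, where $-\pi<\theta\le1/200$ and $\xi^d=(-1)^m$. Then $T_m(\xi)\ge0$.
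\end{proposition}

\begin{proof}
For $\theta<0$, Theorem~\ref{thm:model} with the angle $|\theta|$ gives $T_m=[\sigma^m](SA-CB)\ge0$. For $\theta=0$ we have $T_m=n[\sigma^m]S\ge0$. Now let $0<\theta\le1/200$. Then $d\theta\ge\pi$, so $\lambda:=d\sin\theta>3$.

\medskip\noindent\emph{Step 1: An integral formula.}
For $|\re\sigma|<1$, the beta integral gives
\[
 p(\sigma,\xi)=n\int_0^\infty y^\sigma\frac{(y+\xi)^d}{(1+y)^{d+2}}\,dy .
\]
Deform the path, in the plane slit along $(-\infty,0]$, so that it passes through $-\xi$. Let $K(\sigma,\xi)$ be the contribution from $-\xi$ to $\infty$. The substitution $y\mapsto1/y$ turns the other contribution into $\xi^dK(-\sigma,\bar\xi)$. Evaluate $K$ along $iy=x-i\cos\theta$, $x>\sin\theta$. By \eqref{eq:halves},
\begin{equation}\label{eq:J}
 T_m(\xi)=\frac{2n}{m!}\int_{\sin\theta}^\infty|L|^m\sin(m\alpha+k\beta)\,\omega\,dx,
\end{equation}
where
\[
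 L=\log(x+i\cos\theta),\quad \alpha=\arg L,\quad
 \beta=\arctan\frac{1-\cos\theta}{x},\quad
 \omega=\frac{(x-\sin\theta)^d}{|x+i(1-\cos\theta)|^k}.
\]
Put $\omega_c(x)=x^{-2}e^{-c/x}$. Since
\[
 \frac{\omega'}{\omega}\ge\frac d{x-\sin\theta}-\frac kx\ge\frac\lambda{x^2}-\frac2x,
\]
the ratio $\omega/\omega_c$ is nondecreasing for every $c\le\lambda$.

\medskip\noindent\emph{Step 2: The phase.}
Write $L=u+iv$. Then $u=\frac12\log(x^2+\cos^2\theta)$ is positive and increasing, while $v=\arctan(\cos\theta/x)\le1/x$ is positive and decreasing. Hence $\alpha\in(0,\pi/2)$ is decreasing. Using $\cos\theta\ge0.99$, we find
\[
 \alpha(1)<1.17,\qquad \alpha(3/2)<0.79,\qquad
 u>0.8\ \text{ and }\ \alpha\le\frac{1.25}{x}\quad(x\ge2).
\]
Thus $m\alpha\le2.5$ for $x\ge m/2$, and $m\alpha\le1.25$ for $x\ge m$. The identity $1-\cos\theta=\sin\theta\tan(\theta/2)$ gives $k\beta\le\lambda\theta/x$, and also $k\beta\ge\lambda\theta/(4x)$ when $x\ge1$. It follows that the integrand in \eqref{eq:J} is nonnegative for $x\ge\max(m/2,10\lambda\theta)$, and that
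\begin{equation}\label{eq:good}
 \sin(m\alpha+k\beta)\ge0.7\,(m\alpha+k\beta)\qquad\text{for }x\ge\max(m,10\lambda\theta).
\end{equation}

\medskip\noindent\emph{Step 3: The case $m<20\lambda\theta$.}
The integrand can be negative only for $x<10\lambda\theta$. If $m\ge1$, then $20\lambda\theta>1$, and in this range
\[
 |L|\le\log(1+x)+\pi/2\le\log(30\lambda\theta)+\pi/2\le\log\lambda .
\]
On $[\lambda,2\lambda]$ we have $|L|\ge\log\lambda$, and \eqref{eq:good} applies with $k\beta\ge\theta/8$. Since $\omega/\omega_\lambda$ is nondecreasing, the integral in \eqref{eq:J} is at least a positive multiple of
\[
 \frac{0.7\,\theta}{8}\bigl(e^{-1/2}-e^{-1}\bigr)-e^{-1/(10\theta)} .
\]
This is positive for $\theta\le1/200$. The same bound holds when $m=0$.

\medskip\noindent\emph{Step 4: The case $m\ge20\lambda\theta$.}
Here $m\ge1$, and the integrand can be negative only for $x<m/2$. We use \eqref{eq:good}, the inequality $\alpha|L|\ge v$, and the monotonicity of $\omega/\omega_3$. It then suffices to prove $J_m^-<J_m^+$, where
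\[
 J_m^-=\int_{\sin\theta}^{m/2}|L|^m\omega_3\,dx,
 \qquad
 J_m^+=0.7\,m\int_m^\infty v\,u^{m-1}\omega_3\,dx .
\]
Subdivide at $\frac34,\frac32,2,\frac52,4$, and bound $u$ and $v$ by their endpoint values. This gives $|L|\le1.6$ for $x\le4$ and $|L|\le1.1$ on $[\frac34,\frac52]$. Also $|L(4)|<4/e$ and $|L'|\le1/x$, so $|L|\le x/e$ for $x\ge4$. Therefore
\[
 J_m^-\le\tfrac13\bigl(1.6^me^{-4}+1.1^me^{-6/m}\bigr)\quad(m\le5),
 \qquad
 J_m^-\le\tfrac13e^{-6/m}\max\Bigl(1.6,\frac m{2e}\Bigr)^m .
\]

For $x\ge m$ we have $xv\ge m\arctan(0.99/m)$. For $m=1,2$ we combine this with
\[
 \int_m^\infty x^{-3}e^{-3/x}dx=\tfrac19\bigl(1-(1+3/m)e^{-3/m}\bigr),
\]
using $u>0.8$ when $m=2$. For $m\ge3$ it gives $J_m^+\ge0.66\,me^{-3/m}I_m$, where
\[
 I_m=\int_m^\infty\frac{\log^{m-1}x}{x^3}\,dx
 =\frac{(m-1)!}{2^mm^2}\sum_{j<m}\frac{(2\log m)^j}{j!}.
\]
On $[1,m]$ we have $\log^{m-1}x\le\log^2m\,\log^{m-3}x$. Subtracting this range from the integral over $[1,\infty)$, we obtain
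\[
 I_m\ge\frac{(m-1)!}{2^m}\Bigl(1-\frac{4\log^2m}{m(m-1)}\Bigr).
\]
Hence $J_m^+\ge0.37\,e^{-3/m}m!\,2^{-m}$ for $m\ge6$. These estimates give
\[
\begin{array}{c|cccccc}
 m&1&2&3&4&5&6\\ \hline
 J_m^-<&0.011&0.036&0.086&0.15&0.23&2.1\\
 J_m^+>&0.048&0.050&0.113&0.32&1.05&2.5
\end{array}
\]
For $m\ge7$, both $1.6^m$ and $(m/(2e))^m$ are at most $m!\,2^{-m}$, so again $J_m^-<J_m^+$.
\end{proof}

\section{The large-weight limit}\label{sec:limit}

We now restore the zeta factors. After a smooth cutoff and division by $d^\sigma$, one half of the generating function converges away from $z=\pm i$. We show that positivity of the limit on a real interval controls Taylor coefficients of every order.

\subsection{The generating function}

With $g_j$ as in \eqref{eq:g}, put
\[
 h_j(\sigma)=g_j(\sigma)\zeta(j+1-\sigma)\zeta(d+1-j+\sigma),
 \qquad
 \gamma_j(\sigma)=h_j(\sigma)\sin\frac{\pi(j-\sigma)}2 .
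\]
As in \cite{DR}, the functional equation of $\zeta$ gives
\[
 \binom dj\Lambda_k(k-1-j+\sigma)=-2(2\pi)^{-k}d!\,\gamma_j(\sigma).
\]
The only poles of $\Lambda_k$ are simple poles at $0$ and $k$. Hence
\begin{equation}\label{eq:poles}
 \text{$\gamma_j$ has simple poles at $j+1$ and $-(d+1-j)$, and no others.}
\end{equation}
Define the real polynomial $R_m(z)=[\sigma^m]\sum_{j=0}^d\gamma_j(\sigma)z^j$. Then
\begin{equation}\label{eq:QR}
 Q_{k,m}(z)=-2i^{1-d}(2\pi)^{-k}d!\,m!\,R_m(iz).
\end{equation}

Fix a smooth real function $\chi$ with $\chi(x)+\chi(1-x)=1$ and $\chi(x)=0$ for $x\ge2/3$. Set
\[
 W(\sigma,z)=\sum_{j=0}^d\chi(j/d)\gamma_j(\sigma)z^j,
 \qquad W_m(z)=[\sigma^m]W(\sigma,z).
\]
Since $\gamma_{d-j}(-\sigma)=(-1)^{k/2}\gamma_j(\sigma)$,
\begin{equation}\label{eq:RW}
 R_m(z)=W_m(z)+\eps z^dW_m(1/z),\qquad\eps=(-1)^{m+k/2}.
\end{equation}
Finally, put
\[
 G_d(\sigma,\xi)=d^{-\sigma}\sum_{j=0}^d\chi(j/d)g_j(\sigma)\xi^j,
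 \qquad
 H_d(\sigma,\xi)=d^{-\sigma}\sum_{j=0}^d\chi(j/d)h_j(\sigma)\xi^j .
\]
Writing the sine in terms of exponentials, we have
\begin{equation}\label{eq:WH}
 d^{-\sigma}W(\sigma,z)=\frac i2\Bigl(e^{i\pi\sigma/2}H_d(\sigma,-iz)-e^{-i\pi\sigma/2}H_d(\sigma,iz)\Bigr).
\end{equation}

\subsection{Convergence}

Let $\zeta(s,a)$ be the Hurwitz zeta function.

\begin{lemma}\label{lem:limit}
As $d\to\infty$,
\[
 G_d(\sigma,\xi)\to\Gamma(1-\sigma)(1-\xi)^{\sigma-1},
 \qquad
 (H_d-G_d)(\sigma,\xi)\to\Gamma(1-\sigma)\zeta(1-\sigma,2-\xi),
\]
together with the first derivatives in $\xi$. The convergence is locally uniform for $|\sigma|<3$, $\sigma\ne0,1,2$. In $\xi$, the first limit is uniform on compact subsets of $\{|\xi|\le1,\ \xi\ne1\}$, and the second is uniform on $|\xi|\le1$.
\end{lemma}

\begin{proof}
For fixed $j$, the coefficient of $\xi^j$ in $G_d$ tends to $\Gamma(j+1-\sigma)/j!$. The coefficient in $H_d-G_d$ tends to the same number times $\zeta(j+1-\sigma)-1$. These are the Taylor coefficients of the stated limits.

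For $j\le2d/3$ we have $d-j\ge\max(d/3,j/2)$. By Stirling's formula, the coefficients of $H_d-G_d$ are $O((1+j)^32^{-j/2})$, uniformly for large $d$. Dominated convergence gives the second limit.

For the first limit, consider
\[
 a(x)=\chi(x/d)\cdot\frac{\Gamma(x+1-\sigma)}{\Gamma(x+1)}\cdot
 \frac{\Gamma(d+1-x+\sigma)}{d^\sigma\,\Gamma(d+1-x)}\qquad(8\le x\le2d/3),
\]
extended by zero to larger $x$. By Stirling's formula and Cauchy's estimates, the $\nu$th derivative of the middle factor is $O(x^{3-\nu})$. Those of the other two factors are $O(d^{-\nu})$. Thus $a^{(6)}(x)=O(x^{-3})$, and the coefficients of $(1-\xi)^6G_d$ are $O((1+j)^{-3})$, uniformly for large $d$. Dominated convergence applies to this series and to its derivative on the closed disk.
\end{proof}

By \eqref{eq:WH}, the function $d^{-\sigma}W$ therefore converges, with its $z$-derivative, on $\{|z|\le1,\ z\ne\pm i\}$. The limit is
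\[
 q(\sigma,z)=\frac i2\Gamma(1-\sigma)\Bigl(e^{i\pi\sigma/2}\zeta(1-\sigma,1+iz)-e^{-i\pi\sigma/2}\zeta(1-\sigma,1-iz)\Bigr).
\]
This is holomorphic in $z$ on the strip $|\im z|<1$. For $|z|<1$, the functional equation of $\zeta$ gives
\begin{equation}\label{eq:qseries}
 q(\sigma,z)=-\frac12\sum_{j\ge0}(2\pi)^{j+1-\sigma}\zeta(\sigma-j)\frac{z^j}{j!}.
\end{equation}
Hence, throughout the strip, the only singularities of $q$ in $|\sigma|<3$ are at $\sigma=1$ and $\sigma=2$. The principal parts there are $1/(2(1-\sigma))$ and $z/(2(2-\sigma))$.

\subsection{Positivity of the limit}

Put
\[
 \Delta(\sigma,z)=\frac{q(\sigma,z)-q(\sigma,\bar z)}{z-\bar z},
\]
interpreted as $\partial_zq(\sigma,z)$ when $z$ is real.

\begin{lemma}\label{lem:positive}
If $0\le\im z<1$, then $(2-\sigma)\Delta(\sigma,z)>0$ for $0\le\sigma\le2$. Moreover, $(1-\sigma)q(\sigma,-1)>0$ for $0\le\sigma\le1$.
\end{lemma}

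\begin{proof}
For $0\le\sigma<1$ and $-2\pi<\mu<0$, Lindel\"of's expansion \cite[(25.12.12)]{DLMF} states that
\[
 \sum_{\nu\ge1}\nu^{-\sigma}e^{\nu\mu}
 =\Gamma(1-\sigma)(-\mu)^{\sigma-1}+\sum_{j\ge0}\zeta(\sigma-j)\frac{\mu^j}{j!}.
\]
Thus, for $-1<z<0$, formula \eqref{eq:qseries} becomes
\[
 q(\sigma,z)=\frac12\Gamma(1-\sigma)(-z)^{\sigma-1}
 -\frac12(2\pi)^{1-\sigma}\sum_{\nu\ge1}\nu^{-\sigma}e^{2\pi\nu z}.
\]
In particular,
\[
 q_0(z):=q(0,z)=\frac\pi2(1+\coth\pi z)-\frac1{2z}.
\]
Termwise integration now gives
\begin{equation}\label{eq:mixture}
 q(\sigma,z)=\frac1{\Gamma(\sigma)}\int_0^\infty c^{\sigma-1}q_0(z-c)\,dc\qquad(0<\sigma<1).
\end{equation}
Since $q_0(z-c)=O(1/c)$, both sides are holomorphic in $z$, and the identity holds for $|\im z|<1$. Since $\Delta(0,z-c)=O(c^{-2})$, analytic continuation in $\sigma$ yields
\begin{equation}\label{eq:mixture2}
 \Delta(\sigma,z)=\frac1{\Gamma(\sigma)}\int_0^\infty c^{\sigma-1}\Delta(0,z-c)\,dc\qquad(0<\sigma<2).
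\end{equation}

On the real line, $2q_0'(x)=x^{-2}-\pi^2/\sinh^2\pi x>0$ and $q_0(-\infty)=0$, so $q_0>0$. If $\pi z=a+ib$ with $0<b<\pi$, then
\[
 \frac2\pi\im q_0(z)=\frac b{a^2+b^2}-\frac{\sin b\cos b}{\sinh^2a+\sin^2b}.
\]
This is clearly positive for $b\ge\pi/2$. For $b<\pi/2$, positivity follows by adding the inequalities $a^2\sin b\cos b\le b\sinh^2a$ and $b^2\sin b\cos b<b\sin^2b$.

Both assertions therefore hold at $\sigma=0$. Formulas \eqref{eq:mixture} and \eqref{eq:mixture2} extend them to the open intervals. At the right endpoints, both functions equal $1/2$.
\end{proof}

\subsection{Coefficients of arbitrary order}

\begin{lemma}\label{lem:coeff}
Fix $\rho>0$ and put $b_m=[\sigma^m]\,d^\sigma/(\rho-\sigma)>0$. Consider a sequence of pairs $(d,m)$ with $d\to\infty$ and $m/\log d\to\tau\in[0,\infty]$. Suppose that holomorphic functions $F_d$ converge uniformly to $F$ on a disk $|\sigma|\le\rho'$ with $\rho'>\rho$. Then
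\[
 \frac1{b_m}[\sigma^m]\frac{d^\sigma F_d(\sigma)}{\rho-\sigma}\longrightarrow F(\min(\tau,\rho)).
\]
\end{lemma}

\begin{proof}
With $x=\rho\log d$, we have $b_m=\rho^{-m-1}\sum_{j\le m}x^j/j!$. Set $b_j=0$ for $j<0$. Then
\[
 \frac{b_{m-1}}{b_m}=\rho\Bigl(1-\frac1{w_m}\Bigr),
 \qquad
 w_m=\sum_{j\ge0}\frac{m(m-1)\cdots(m-j+1)}{x^j}.
\]
If $\tau<\rho$, dominated convergence gives $w_m\to(1-\tau/\rho)^{-1}$. Otherwise $w_m\to\infty$. In either case $b_{m-1}/b_m\to t:=\min(\tau,\rho)$. A fixed shift of $m$ does not change $\tau$, and $t=0$ if $m$ has a bounded subsequence. Hence $b_{m-j}/b_m\to t^j$ for every fixed $j$. Also $0\le b_{m-j}/b_m\le\rho^j$.

The quantity in the lemma is $\sum_j([\sigma^j]F_d)\,b_{m-j}/b_m$. Since $[\sigma^j]F_d=O((\rho')^{-j})$ uniformly, it converges to $F(t)$.
\end{proof}

\section{Zeros of the derivative period polynomials}\label{sec:zeros}

By \eqref{eq:QR}, it is enough to prove Theorem~\ref{thm:main} for $R_m$ and its odd part $R_m^-$. We first reduce the theorem to inequalities for $W_m$. We then verify them for large weight, and treat the remaining weights using the poles of $\Lambda_k$.

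\subsection{A sign criterion}

Call $\phi\in(0,\pi)$ a \emph{node} if $e^{id\phi}=-\eps$. The nodes $\phi_1<\dots<\phi_N$ have spacing $2\pi/d$. Their number is $N=d/2$ if $\eps=1$, and $N=d/2-1$ if $\eps=-1$.

\begin{lemma}\label{lem:criterion}
Let $d\ge4$, and assume that
\begin{enumerate}
\item[(i)] $\im W_m(e^{i\phi})>0$ at every node $\phi$;
\item[(ii)] $W_m(-1)>0$ and $d\,W_m(-1)+2W_m'(-1)>0$.
\end{enumerate}
Then the zeros of $R_m$ are $d$ simple zeros on $\T$. The zeros of $R_m^-$ are a simple zero at $0$ and $d-2$ simple zeros on $\T$. Each polynomial has exactly one zero between consecutive nodes.
\end{lemma}

\begin{proof}
Take $\sqrt\eps\in\{1,i\}$. By \eqref{eq:RW}, the function
\[
 U(\phi)=e^{id(\pi-\phi)/2}R_m(e^{i\phi})/\sqrt\eps
\]
is real. At a node, $R_m(e^{i\phi})=2i\im W_m(e^{i\phi})$. By (i), $U$ alternates in sign along the nodes, and $U(\phi_N)<0$.

If $\eps=1$, then $U(\pi)=2W_m(-1)>0$. If $\eps=-1$, then $R_m(\pm1)=0$ and
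\[
 U(\pi-\delta)=\bigl(d\,W_m(-1)+2W_m'(-1)\bigr)\delta+O(\delta^2).
\]
In both cases $U$ has a zero in $(\phi_N,\pi)$, in addition to the $N-1$ zeros between nodes. Including conjugates, and $\pm1$ when $\eps=-1$, we obtain $d$ distinct zeros. These are all the zeros of the nonzero polynomial $R_m$.

The odd part also satisfies $R_m^-(z)=\eps z^dR_m^-(1/z)$. If $\phi$ is a node, then so is $\pi-\phi$, and
\[
 R_m^-(e^{i\phi})=i\im W_m(e^{i\phi})+i\im W_m(e^{i(\pi-\phi)}).
\]
The same alternation gives $N-1$ zeros between nodes. With their conjugates, the origin, and $\pm1$ when $\eps=-1$, there are $d-1$ distinct zeros. Since $R_m^-$ is nonzero and has degree at most $d-1$, there are no others.
\end{proof}

\subsection{Large weight}

\begin{proposition}\label{prop:large}
There is $k_0$ such that \textup{(i)} and \textup{(ii)} hold for all even $k\ge k_0$ and all $m\ge0$.
\end{proposition}

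\begin{proof}
Otherwise one of the two conditions fails along a sequence of pairs $(d,m)$ with $d\to\infty$. Pass to a subsequence on which $m/\log d\to\tau\in[0,\infty]$. Each function $F_d$ below is holomorphic on a disk. By the maximum principle, the convergence supplied by Lemma~\ref{lem:limit} extends across those of the points $0,1,2$ that lie in this disk.

\medskip\noindent\emph{Step 1: Condition \textup{(ii)}.}
By \eqref{eq:poles}, the function $F_d=(1-\sigma)d^{-\sigma}W(\sigma,-1)$ is holomorphic for $|\sigma|<2$. It converges to $(1-\sigma)q(\sigma,-1)$. By Lemmas~\ref{lem:positive} and~\ref{lem:coeff} with $\rho=1$, the ratio $W_m(-1)/b_m$ has a positive limit. Applied to $\partial_zW$, Lemma~\ref{lem:coeff} shows that $W_m'(-1)/b_m$ is bounded. Hence (ii) holds eventually.

It must therefore be (i) that fails, at nodes $\phi$ which we may assume converge to some $\phi_0\in[0,\pi]$. Write $z=e^{i\phi}$, and take $\rho=2$ from now on.

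\medskip\noindent\emph{Step 2: The case $\phi_0\ne\pi/2$.}
Set
\[
 F_d(\sigma)=(2-\sigma)d^{-\sigma}\,\frac{W(\sigma,z)-W(\sigma,\bar z)}{z-\bar z}.
\]
The term $\gamma_0$ cancels, so $F_d$ is holomorphic for $|\sigma|<3$ when $d$ is large. The quotient is the mean of $\partial_zW$ over the segment from $\bar z$ to $z$, and these segments stay away from $\pm i$. Hence $F_d\to(2-\sigma)\Delta(\sigma,e^{i\phi_0})$. By Lemmas~\ref{lem:positive} and~\ref{lem:coeff}, the ratio $\im W_m(z)/(b_m\sin\phi)$ has a positive limit. This contradicts the failure of (i).

\medskip\noindent\emph{Step 3: The case $\phi_0=\pi/2$.}
Put $\xi=-iz=e^{i\theta}$ with $\theta=\phi-\pi/2\to0$. The node condition is equivalent to $\xi^d=(-1)^m$. Decompose
\[
 W=W^{\mathrm s}+W^{\mathrm r},\qquad
 W^{\mathrm s}=\frac i2e^{i\pi\sigma/2}d^\sigma G_d(\sigma,\xi).
\]
Since $g_{d-j}(\sigma)=g_j(-\sigma)$, formula \eqref{eq:halves} applies with $K=d^\sigma G_d$. By Proposition~\ref{prop:singular}, eventually
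\begin{equation}\label{eq:sing}
 \im\,[\sigma^m]W^{\mathrm s}=\tfrac14T_m(\xi)\ge0 .
\end{equation}

For real $\sigma$, the function $(2-\sigma)d^{-\sigma}\im W^{\mathrm r}$ equals
\[
 F_d(\sigma)=(2-\sigma)d^{-\sigma}\sum_{j=0}^d\chi(j/d)
 \Bigl(\gamma_j(\sigma)\sin j\phi-\frac12g_j(\sigma)\cos\Bigl(\frac{\pi\sigma}2+j\theta\Bigr)\Bigr).
\]
For large $d$ this is holomorphic in $|\sigma|<3$: the cosine removes the pole of $g_0$ at $1$, and the poles at $2$ are simple. By \eqref{eq:WH} and Lemma~\ref{lem:limit},
\begin{align*}
 d^{-\sigma}W^{\mathrm r}
 &=\frac i2\Bigl(e^{i\pi\sigma/2}(H_d-G_d)(\sigma,\xi)-e^{-i\pi\sigma/2}H_d(\sigma,-\xi)\Bigr)\\
 &\longrightarrow\frac i2\Gamma(1-\sigma)\Bigl(e^{i\pi\sigma/2}\zeta(1-\sigma)-e^{-i\pi\sigma/2}\bigl(\zeta(1-\sigma)-1\bigr)\Bigr).
\end{align*}
For real $\sigma$, the two terms containing $\zeta(1-\sigma)$ have a real sum. The continuation of $\im f$ from the real axis is $(f(\sigma)-\overline{f(\bar\sigma)})/(2i)$, so
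\[
 F_d(\sigma)\longrightarrow\frac{\Gamma(3-\sigma)}2\cdot\frac{\cos(\pi\sigma/2)}{1-\sigma}
\]
locally uniformly in $|\sigma|<3$. The limit is positive on $[0,2]$. By Lemma~\ref{lem:coeff}, $\im\,[\sigma^m]W^{\mathrm r}>0$ eventually. Adding \eqref{eq:sing} gives $\im W_m(z)>0$, again a contradiction.
\end{proof}

\subsection{Fixed weight and the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\ge k_0$, apply Proposition~\ref{prop:large} and Lemma~\ref{lem:criterion}. The count in arcs follows because the nodes are equally spaced and there is exactly one zero between consecutive nodes.

Now fix $k$, and let $m\to\infty$ through integers of one parity, so that $\eps$ is constant. By \eqref{eq:poles}, $[\sigma^m]\gamma_0$ tends to a nonzero constant $c$. The functions $\gamma_1,\dots,\gamma_{d-1}$ are holomorphic for $|\sigma|<2$. Hence
\[
 R_m(z)\longrightarrow c\,(1+\eps z^d).
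\]
If $d\ge4$, then $2^m[\sigma^m]\gamma_1$ tends to a nonzero constant $c'$. The $\gamma_j$ with $3\le j\le d-3$ are holomorphic for $|\sigma|<4$. Hence
\[
 2^mR_m^-(z)/z\longrightarrow c'\,(1+\eps z^{d-2}).
\]

Both limits have full degree and simple zeros on $\T$. Around these zeros choose disjoint disks that are invariant under $z\mapsto1/\bar z$. For large $m$, each disk contains exactly one zero of the approximating polynomial, counted with multiplicity. That zero is fixed by the reflection, so it lies on $\T$. Thus (1) and (2) hold for all $m\ge m_0(k)$. Take $m_0$ to be the largest $m_0(k)$ with $k<k_0$.
\end{proof}

\begin{remark}[The remaining cases]
The results of Section~\ref{sec:model} hold in every even degree. The constant $k_0$ arises only from the limiting arguments in Lemmas~\ref{lem:limit} and~\ref{lem:coeff}. Explicit rates in those lemmas and in the last proof would reduce the rest of the Eisenstein case to a finite computation. We have not carried this out.
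\end{remark}

\end{document}
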